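# A local-to-global theorem for fibrations of arbitrary stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noohi proved that a morphism of topological stacks which is locally a weak Hurewicz fibration is a weak Serre fibration. We prove that being a Serre fibration, and being a weak Serre fibration, are both local properties. We also prove that a morphism which is locally a (weak) Hurewicz fibration has the (weak) covering homotopy property for all paracompact spaces. These results hold for all stacks and ∞-stacks, with no atlas or representability assumption, and the hypothesis may also be localized on the source. Finally, we determine exactly for which test spaces the conclusions hold.

## 1. Introduction

### Conventions

A *space* is a compactly generated Hausdorff space, and $I=[0,1]$. A *stack* is a sheaf of groupoids, or more generally of ∞-groupoids, on the site of spaces with open covers. We say "groupoid" and "isomorphism" in both cases, and all limits are homotopy limits. A *topological stack* is the quotient stack of a topological groupoid. An *epimorphism* is a locally essentially surjective morphism.

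We recall the definitions of [N1, §3]. Fix a morphism $p:\mathcal X\to\mathcal Y$. For a space $T$ and $g:T\to\mathcal Y$, the groupoid $L(g)$ of *lifts* of $g$ is the fibre of $\mathcal X(T)\to\mathcal Y(T)$ over $g$. A *vertical homotopy* between two lifts of $g$ is a lift of $g\circ\mathrm{pr}:T\times I\to\mathcal Y$ whose ends are isomorphic to them.

A map of spaces $j:A\to B$ has the *left lifting property* (LLP) with respect to $p$ if, for every $g:B\to\mathcal Y$, every lift of $gj$ is isomorphic to the restriction of a lift of $g$. Replacing "isomorphic" by "vertically homotopic" gives the *weak* property, WLLP.

The morphism $p$ has the *(weak) covering homotopy property*, (W)CHP, for $T$ if $T\times0\to T\times I$ has the (W)LLP. It is a *(weak) $\mathcal T$-fibration* if this holds for all $T$ in a class $\mathcal T$. Taking all spaces gives *(weak) Hurewicz fibrations*, and taking finite CW complexes gives *(weak) Serre fibrations*. These properties are stable under base change. We say that $p$ has such a property *locally* if its base change along some epimorphism $\mathcal Y'\to\mathcal Y$ has it.

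A statement containing "(weak)" or "(W)" stands for two statements: one with the qualifier throughout, and one without it.

### Previous results

For maps of spaces, the Serre property is local on the base. Hurewicz [Hu] and Dold [Do, Theorems 4.8 and 5.12] proved the corresponding results for (weak) Hurewicz fibrations and numerable covers. Criteria using open covers of the total space are due to tom Dieck [tD] and Arnold [Ar].

For stacks, the best results I know are those of Noohi [N1], whose numbering I take from the arXiv version:

* A morphism of topological stacks which is locally a weak (trivial) Hurewicz fibration is a weak (trivial) Serre fibration (Theorems 1.1 and 3.19).
* For *representable* morphisms, the same holds with "weak" deleted (Proposition 3.16).

Noohi notes that his proofs extend to paratopological stacks. Later work such as [CN] and [CK] concerns Serre and Hurewicz stacks, which satisfy an extra condition on a presenting groupoid.

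The difficulty is that maps into a stack cannot in general be glued along closed sets. Noohi avoids this by using a classifying atlas. That method requires an atlas, and it gives only weak lifts.

### New results

Let $\mathcal E$ be the class of paracompact spaces in which every point has an open neighbourhood that is a Euclidean neighbourhood retract (ENR). Finite CW complexes are ENRs [Ha, Corollary A.10], and ENRs are locally compact. Hence a CW complex belongs to $\mathcal E$ exactly when it is locally finite.

**Theorem A.** *Let $p:\mathcal X\to\mathcal Y$ be any morphism of stacks.*

1. *If $p$ is locally a (weak) Hurewicz fibration, it has the (W)CHP for every paracompact space.*
2. *If moreover $\mathcal Y$ is a paracompact space, then $p$ is a (weak) Hurewicz fibration.*
3. *If $p$ locally has the (W)CHP for the cubes $I^n$, it has the (W)CHP for every space in $\mathcal E$. In particular, $p$ is a (weak) Serre fibration if and only if it is so locally.*

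Call a class of paracompact spaces *admissible* if it is closed under $T\mapsto T\times I$ and under passing to cozero subsets. Products with $I$ and $F_\sigma$-subsets preserve paracompactness [En, §5.1]. So the paracompact spaces, the metrizable spaces and $\mathcal E$ are admissible classes.

**Theorem B.** *Let $\mathcal T$ be admissible and let $p:\mathcal X\to\mathcal Y$ be any morphism of stacks. Suppose there are epimorphisms $\mathcal Y'\to\mathcal Y$ and $\mathcal U\to\mathcal X':=\mathcal Y'\times_{\mathcal Y}\mathcal X$ such that*
$$\mathcal U_n:=\underbrace{\mathcal U\times_{\mathcal X'}\cdots\times_{\mathcal X'}\mathcal U}_{n+1}\longrightarrow\mathcal Y'$$
*is a (weak) $\mathcal T$-fibration for every $n\ge0$. Then $p$ is a (weak) $\mathcal T$-fibration. The same holds for (weak) Serre fibrations.*

For topological stacks one can take $\mathcal Y'$ and all $\mathcal U_n$ to be spaces. Theorem B is then a criterion involving only maps of spaces, even when $p$ is not representable.

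The classes of test spaces in Theorem A cannot be enlarged, even for topological stacks and even if only weak lifts are required.

**Theorem C.** *Let $A$ be a space.*

1. *Every morphism of topological stacks which is locally a Hurewicz fibration has the WCHP for $A$ if and only if $A$ is paracompact.*
2. *Every Serre fibration of topological stacks has the WCHP for $A$ if and only if $A\in\mathcal E$.*

We also strengthen the "trivial" part of Noohi's theorem.

**Theorem D.** *Let $p$ be any morphism of stacks. A closed cofibration $A\subset B$ has the (W)LLP with respect to $p$ in each of the following cases.*

1. *$B$ is paracompact, and $p$ locally has the property that all closed cofibrations have the (W)LLP.*
2. *$B\in\mathcal E$, and $p$ locally has the property that all finite CW pairs have the (W)LLP.*

The proofs glue maps into stacks only along open sets. We show that the solutions of a lifting problem form a locally soft sheaf on the test space, and then patch. Softness is a variant of Dold's section extension property [Do, §2], and the patching lemma is in the spirit of [Do] and [tD]. For other uses of numerable covers with ∞-sheaves, see [Pa].

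## 2. Preliminaries

We use three forms of descent: for two open sets, for disjoint unions, and for increasing countable open covers $(O_k)$. By the last, sections $s_k$ over $O_k$ with isomorphisms $s_{k+1}|_{O_k}\cong s_k$ determine a global section. No further coherence data are needed, even for ∞-groupoids.

### Problems and solutions

To treat both cases together, put
$$d(t)=t\quad\text{(strict case)},\qquad d(t)=\max(0,2t-1)\quad\text{(weak case)}.$$
For $g:A\times I\to\mathcal Y$ write $g^d=g\circ(\mathrm{id}\times d)$ and $g_0=g|_{A\times0}$.

A *problem on $A$* is a pair $(g,f)$ with $f\in L(g_0)$. A *solution* is a lift of $g^d$ together with an isomorphism of its restriction to $A\times 0$ with $f$. Solutions over open subsets $O\subset A$ form a sheaf $S$ on $A$, where
$$S(O)=\text{fibre over }(g^d,f)\text{ of }\ \mathcal X(O\times I)\to\mathcal Y(O\times I)\times_{\mathcal Y(O)}\mathcal X(O).\tag{2.1}$$

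The following reformulation is classical for spaces; compare [Do, §5].

**Lemma 2.1.** *The morphism $p$ has the (W)CHP for $A$ if and only if every problem on $A$ has a solution.*

*Proof.* The strict case is the definition. In the weak case, restrict a solution to $A\times[\frac12,1]$ and to $A\times[0,\frac12]$, and rescale. This gives a lift $k$ of $g$ and a vertical homotopy $H$ from $f$ to $k_0$.

Conversely, given such $k$ and $H$, take $H(a,\min(1,4t))$ on $A\times[0,\frac12)$ and $k(a,d(t))$ on $A\times(\frac14,1]$. On the overlap both are isomorphic to the pullback of $k_0$, so they glue to a solution. ∎

The same device concatenates vertical homotopies, as in [N1, Lemma 2.6].

**Lemma 2.2 (cut-off).** *Let $h:B\times I\to\mathcal Y$ and $x\in L(h_0)$. Let $u:B\to I$ be continuous, and let $N\subset B$ be an open set containing $\operatorname{supp}u$. Suppose $H$ is a lift of $h|_{N\times I}$ with an isomorphism $\eta:H_0\cong x|_N$. Then $b\mapsto h(b,u(b))$ has a lift $x'$ such that*

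* *on $N$, the lift $x'$ is isomorphic to $b\mapsto H(b,u(b))$;*
* *on $u^{-1}(0)$, the lift $x'$ is isomorphic to $x$.*

*Proof.* Glue $b\mapsto H(b,u(b))$ on $N$ to $x$ on $B\setminus\operatorname{supp}u$, using $\eta$ on the overlap. After restriction to $u^{-1}(0)$, the pair $(\eta,\mathrm{id})$ is an isomorphism from this gluing datum to the gluing datum of $x$. ∎

### Covers

An open cover is *numerable* if it is refined by the cozero sets of a locally finite partition of unity. Open covers of paracompact spaces are numerable, and pullbacks of numerable covers are numerable.

A *covering system* on $A$ is a sequence of pairs $C_n\subset V_n$, where the $C_n$ are zero sets covering $A$ and the $V_n$ form a locally finite family of cozero sets. For $1\le i\le m$ put
$$J_{m,i}=I\cap\left(\tfrac{i-2}m,\tfrac{i+1}m\right).$$
In particular $J_{1,1}=I$. The next lemma combines standard arguments of Hurewicz, Milnor and Dold.

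**Lemma 2.3.**

1. *Let $\mathcal W$ be a numerable cover of $A\times I$. There is a covering system on $A$ in which each $V_n$ is a disjoint union of cozero sets $U$ with the following property: for some $m$, each $U\times J_{m,i}$ lies in a member of $\mathcal W$.*
2. *Given a numerable cover of $A$, there is a covering system in which each $V_n$ is a disjoint union of cozero sets lying in members of the cover.*

*Proof.* Part (2) follows from (1) by taking the product of the cover with $I$. For (1), let $(\xi_\lambda)$ be a partition of unity for $\mathcal W$. For a word $w=(\lambda_1,\dots,\lambda_m)$ define
$$\psi_w(a)=\min_{1\le i\le m}\ \min_{t\in\overline{J_{m,i}}}\xi_{\lambda_i}(a,t).$$
By compactness of $I$, these functions are continuous, and those with fixed $m$ form a locally finite family. By the Lebesgue number lemma, at each point some $\psi_w$ is positive.

For a finite nonempty set $\Sigma$ of words of length $m$, put
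$$\chi_\Sigma=\max\Bigl(0,\ \min_{w\in\Sigma}\psi_w-\sup_{w\notin\Sigma}\psi_w\Bigr),$$
where the supremum is over words of length $m$ and $\sup\emptyset=0$. For fixed $m$ and fixed $|\Sigma|$, the sets $\{\chi_\Sigma>0\}$ are pairwise disjoint and locally finite. The sum of these $\chi_\Sigma$ is therefore a continuous function $A\to I$.

Enumerate the countably many sums as $\theta_1,\theta_2,\dots$. At each point $a$ some $\theta_n$ is positive: take for $\Sigma$ all words of a suitable length with $\psi_w(a)>0$. Hence $\kappa=\max_n2^{-n}\theta_n$ is continuous and positive. Set
$$C_n=\{2^{-n}\theta_n=\kappa\},\qquad V_n=\{2^{-n}\theta_n>\kappa/2\}.$$
This is a covering system; it is locally finite because $\kappa$ is locally bounded away from zero. Each $V_n$ is a disjoint union of sets $U=V_n\cap\{\chi_\Sigma>0\}$. On such a set $\psi_w>0$ for $w\in\Sigma$, which gives the required property. ∎

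**Lemma 2.4.** *A point $a$ of a space $A$ has an open ENR neighbourhood if and only if it has an open neighbourhood $U$ whose inclusion factors as $U\xrightarrow{\iota}D\xrightarrow{e}A$ with $D$ a cube.*

*Proof.* Suppose an open neighbourhood of $a$ is a retract of an open set $O\subset\mathbb R^n$. Take a cube $D\subset O$ with $a$ in its interior, let $e$ be the retraction, and intersect the neighbourhood with the interior of $D$.

Conversely, given a factorization, $U$ is a retract of the open subset $e^{-1}(U)$ of $D$. So $U$ is an ENR. ∎

## 3. Patching soft sheaves

Fix a space $A$.

**Definition 3.1.** Let $V\subset A$ be open. A sheaf $F$ on $V$ is *soft on $V$* if the following holds. For every continuous $\varphi:A\to I$ with $\{\varphi>0\}\subset V$ and every $s\in F(\{\varphi>0\})$, there is $s'\in F(V)$ isomorphic to $s$ over $\{\varphi>\frac12\}$.

Softness passes to smaller open sets. It also passes to a disjoint union $V=\coprod U_\alpha$ of open sets. Indeed, the function equal to $\varphi$ on $U_\alpha$ and to $0$ elsewhere is continuous on $A$, so each $U_\alpha$ can be treated separately.

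**Lemma 3.2 (patching).** *Let $(C_n,V_n)_{n\ge1}$ be a covering system on $A$, and let $S$ be a sheaf on $A$. For each $n$ let $S_n\to S|_{V_n}$ be a morphism of sheaves on $V_n$. For a finite nonempty set $\sigma$ of indices, let $S_\sigma$ be the fibre product over $S$ of the $S_n$, $n\in\sigma$. It is a sheaf on $V_\sigma=\bigcap_{n\in\sigma}V_n$.*

*If every $S_\sigma$ is soft on $V_\sigma$, then $S(A)\neq\emptyset$.*

*Proof.* In this proof, "surjective" means surjective on $\pi_0$. Such maps are stable under base change.

*Step 1: germs.* Let $F$ be a sheaf on a cozero set $V$, and let $K\subset V$ be a zero set of $A$. Put $F[K]=\operatorname{colim}F(O)$, the filtered colimit over cozero sets $O$ with $K\subset O\subset V$. For two such zero sets,
$$F[K\cup M]\simeq F[K]\times_{F[K\cap M]}F[M].\tag{3.1}$$
To see this, let $W\subset V$ be a cozero neighbourhood of $K\cap M$. The disjoint zero sets $K\setminus W$ and $M\setminus W$ lie in disjoint cozero sets $P,P'\subset V$. Then $W\cup P$ and $W\cup P'$ are neighbourhoods of $K$ and $M$ with intersection $W$. Thus intersections of neighbourhoods of $K$ and $M$ are cofinal among neighbourhoods of $K\cap M$. Their unions are clearly cofinal for $K\cup M$. Now (3.1) follows from descent for two open sets, because filtered colimits commute with finite limits.

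If $F$ is soft on $V$ and $K\subset M$, then $F[M]\to F[K]$ is surjective. Indeed, represent a germ on a cozero set $O\supset K$. Then apply softness with a function $\varphi$ equal to $1$ on $K$ and to $0$ outside $O$.

*Step 2: germs with chosen local lifts.* For a zero set $K\subset A$ define
$$\Gamma(K)=S[K]\times_{\prod_nS[K\cap C_n]}\prod_nS_n[K\cap C_n].$$
Then $\Gamma(\emptyset)\simeq *$. Since limits commute with each other, $\Gamma$ satisfies the analogue of (3.1).

Write $C_\sigma=\bigcap_{n\in\sigma}C_n$. Suppose $K$ and $M$ are zero sets with
$$M\subset C_\sigma,\qquad M\cap C_n\subset K\ \text{ for all }n\notin\sigma.\tag{3.2}$$
We claim that $\Gamma(K\cup M)\to\Gamma(K)$ is surjective. This map is a base change of $\Gamma(M)\to\Gamma(K\cap M)$. For both $Z=M$ and $Z=K\cap M$, condition (3.2) gives
$$\Gamma(Z)\simeq S_\sigma[Z]\times_{\prod_{n\notin\sigma}S[M\cap C_n]}\prod_{n\notin\sigma}S_n[M\cap C_n].$$
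So $\Gamma(M)\to\Gamma(K\cap M)$ is in turn a base change of $S_\sigma[M]\to S_\sigma[K\cap M]$. The latter is surjective by Step 1, which proves the claim.

*Step 3: exhaustion.* Put $K_k=A\setminus\bigcup_{n>k}V_n$. These are increasing zero sets with $K_0=\emptyset$, and their interiors cover $A$ by local finiteness. Moreover $K_k\cap C_n=\emptyset$ for $n>k$.

We obtain $K_k$ from $K_{k-1}$ by adjoining the sets $K_k\cap C_\sigma$, for $\emptyset\ne\sigma\subset\{1,\dots,k\}$, one at a time in order of decreasing $|\sigma|$. Condition (3.2) holds at each step, because for $n\notin\sigma$ the set $K_k\cap C_{\sigma\cup\{n\}}$ is empty or has already been adjoined.

Hence each $\Gamma(K_k)\to\Gamma(K_{k-1})$ is surjective. Choose a compatible sequence of points and take their images in $S(\operatorname{int}K_k)$. These glue to a point of $S(A)$. ∎

**Corollary 3.3.** *A sheaf on $A$ which is soft on every $V_n$ of some covering system has a global section.*

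*Proof.* Take $S_n=S|_{V_n}$ in Lemma 3.2. ∎

## 4. Sheaves of solutions are locally soft

To continue a partial lift over $V\times I$, we regard the whole of it as the initial condition of a new problem. This avoids gluing along a closed time slice.

**Proposition 4.1.** *Let $V\subset A$ be open. In each of the following cases, the sheaf $S$ of solutions of $(g,f)$ is soft on $V$.*

**(a)** *$(g,f)$ is a problem on $V$. For some $m$ and all $i$, the base change of $p$ along $g|_{V\times J_{m,i}}$ has the (W)CHP for all cozero subsets of $V\times I$.*

**(b)** *$(g,f)$ is a problem on $A$, the morphism $p$ has the (W)CHP for cubes, and the inclusion of $V$ factors as $V\xrightarrow{\iota}D\xrightarrow{e}A$ with $D$ a cube.*

*Proof.* In case (a) put $\Omega=V$. In case (b) put $\Omega=A$ and $m=1$. Write $b=(a,t)$ for points of $\Omega\times I$. For an $I$-valued function $\alpha$, a *lift at height $\alpha$* means a lift of $b\mapsto g(a,\alpha(b))$.

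Let $\varphi$ and $s$ be as in Definition 3.1. Choose continuous functions $\rho,c:A\to I$, depending only on $\varphi$, such that

* $\rho=0$ where $\varphi\le\frac18$, and $\rho=1$ where $\varphi\ge\frac14$;
* $c=1$ where $\varphi\le\frac14$, and $c=0$ where $\varphi\ge\frac12$.

*Step 1: an initial lift.* Put $\alpha_0(a,t)=d(\rho(a)t)$. On $\{\varphi>0\}\times I$, take the pullback of $s$ along $(a,t)\mapsto(a,\rho(a)t)$. On $(\Omega\cap\{\varphi<\frac18\})\times I$, take the pullback of $f$. Glue them using the identification with $f$ that is part of the solution $s$.

This gives a lift $x_0$ at height $\alpha_0$ on $\Omega\times I$, with an isomorphism $x_0|_{\Omega\times0}\cong f$. Over $\{\varphi>\frac12\}$ these data form a solution isomorphic to $s$.

Let
$$Q=(V\times0)\cup\bigl(\{\varphi\ge\tfrac12\}\times I\bigr),$$
a closed subset of $V\times I$ on which $\alpha_0=d(t)$. It suffices to find a lift on $V\times I$ at height $d(t)$ whose restriction to $Q$ is isomorphic to $x_0|_Q$. Transporting the identification with $f$ along that isomorphism then gives the required $s'\in S(V)$.

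*Step 2: intermediate heights.* For $1\le i\le m$ put
$$\alpha_i(a,t)=\max\bigl(\alpha_0(a,t),\ \min(d(t),i/m)\bigr).$$
Then $\alpha_0\le\alpha_1\le\dots\le\alpha_m=d(t)$, and all these functions agree on $Q$. The number $\alpha_i(b)$ is the point of the interval $[\alpha_0(b),d(t)]$ nearest to $i/m$. Consequently
$$\alpha_{i-1}(b)\ne\alpha_i(b)\ \Longrightarrow\ \alpha_{i-1}(b),\alpha_i(b)\in\left[\tfrac{i-1}m,\tfrac im\right],\quad \varphi(a)<\tfrac14,\quad d(t)>0.\tag{4.1}$$
We construct lifts $x_i$ on $V\times I$ at height $\alpha_i$ with $x_i|_Q\cong x_{i-1}|_Q$. The lift $x_m$ then finishes the proof.

*Step 3: an auxiliary problem.* Suppose $x_{i-1}$ is given. Define
$$k(b,\tau)=\bigl(a,\ \min(\alpha_{i-1}(b)+\tau,\ \alpha_i(b))\bigr),\qquad b\in\Omega\times I,\ \tau\in I,$$
and
$$N=\{b\in V\times I:\ \alpha_{i-1}(b),\alpha_i(b)\in J_{m,i}\}.$$
We claim that the problem $(g\circ k,\,x_{i-1})$ has a solution $H$ over $N$.

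In case (a), $N$ is a cozero subset of $V\times I$, and $k$ maps $N\times I$ into $V\times J_{m,i}$. So the hypothesis and Lemma 2.1 apply.

In case (b), we have $i=1$ and $N=V\times I$, and the problem $(g\circ k,x_0)$ is defined on all of $A\times I$. Pull it back along $e\times\mathrm{id}$ to the cube $D\times I$ and solve it there. Then pull the solution back along $\iota\times\mathrm{id}$.

*Step 4: cutting off.* We construct a continuous $u:V\times I\to I$ with
$$\operatorname{supp}u\subset N,\qquad u|_Q=0,\qquad k\bigl(b,d(u(b))\bigr)=(a,\alpha_i(b)).\tag{4.2}$$

In the strict case take $u=\alpha_i-\alpha_{i-1}$. The support condition follows from (4.1), and the other two conditions are immediate.

In the weak case choose $\beta:I\to I$ with support in $J_{m,i}$ and equal to $1$ on $[\frac{i-1}m,\frac im]$. Put
$$u(b)=c(a)\,\min(1,2t)\,\beta(\alpha_{i-1}(b))\,\beta(\alpha_i(b)).$$
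The first two conditions are clear. The third is automatic where $\alpha_{i-1}=\alpha_i$. Elsewhere (4.1) gives $u=1$, so it holds there too.

Apply Lemma 2.2 with $B=V\times I$, $h=(g\circ k)^d$ and $x=x_{i-1}$. By (4.2), the result is a lift $x_i$ at height $\alpha_i$ with $x_i|_Q\cong x_{i-1}|_Q$. ∎

## 5. Proofs of Theorems A and B

**Proposition 5.1.** *Let $(g,f)$ be a problem on any space $A$, and let $\mathcal W$ be a numerable cover of $A\times I$. Suppose that for each $W\in\mathcal W$ the base change of $p$ along $g|_W$ has the (W)CHP for all cozero subsets of $A\times I$. Then $(g,f)$ has a solution.*

*Proof.* Take the covering system of Lemma 2.3(1). For each piece $U$ of $V_n$, cozero subsets of $U\times I$ are cozero in $A\times I$. By Proposition 4.1(a), the sheaf of solutions is soft on each $U$, hence on each $V_n$. Apply Corollary 3.3. ∎

**Corollary 5.2.** *If $\mathcal T$ is admissible and $p$ is locally a (weak) $\mathcal T$-fibration, then $p$ is a (weak) $\mathcal T$-fibration.*

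*Proof.* Let $\mathcal Y'\to\mathcal Y$ be an epimorphism witnessing the hypothesis, and let $(g,f)$ be a problem on $A\in\mathcal T$. Cover $A\times I$ by open sets on which $g$ factors through $\mathcal Y'$. The base change of $p$ to each of them is a (weak) $\mathcal T$-fibration. The cover is numerable because $A\times I$ is paracompact, and all cozero subsets of $A\times I$ lie in $\mathcal T$. Apply Proposition 5.1 and Lemma 2.1. ∎

**Proof of Theorem A.** (1) Apply Corollary 5.2 to the class of paracompact spaces.

(2) The space $\mathcal Y$ has an open cover over whose members $p$ is a (weak) Hurewicz fibration. This cover is numerable, and so is its pullback along any $g:A\times I\to\mathcal Y$. Apply Proposition 5.1.

(3) First suppose that $p$ itself has the (W)CHP for cubes, and consider a problem on $A\in\mathcal E$. By Lemma 2.4 and Proposition 4.1(b), $A$ is covered by open sets on which the sheaf of solutions is soft. By Lemma 2.3(2) and Corollary 3.3, the problem has a solution. So $p$ is a (weak) $\mathcal E$-fibration.

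In general, this argument shows that $p$ is locally a (weak) $\mathcal E$-fibration, and Corollary 5.2 applies. ∎

**Proof of Theorem B.** By Corollary 5.2 we may assume $\mathcal Y'=\mathcal Y$. Let $(g,f)$ be a problem on $A\in\mathcal T$, with sheaf of solutions $S$.

The morphism $f:A\to\mathcal X$ lifts locally to $\mathcal U$. By Lemma 2.3(2) and descent for disjoint unions, there is a covering system such that each $f|_{V_n}$ has a lift $f_n:V_n\to\mathcal U$. Let $S_n$ be the sheaf on $V_n$ of solutions of $(g,f_n)$ for the morphism $\mathcal U\to\mathcal Y$. Composition with $\mathcal U\to\mathcal X$ gives a morphism $S_n\to S|_{V_n}$.

The lifts $f_n$ with $n\in\sigma$ define $f_\sigma:V_\sigma\to\mathcal U_{|\sigma|-1}$. Formula (2.1) commutes with fibre products. Hence $S_\sigma$ is the sheaf of solutions of $(g,f_\sigma)$ for $\mathcal U_{|\sigma|-1}\to\mathcal Y$. It is soft on $V_\sigma$ by Proposition 4.1(a) with $m=1$, since cozero subsets of $V_\sigma\times I$ lie in $\mathcal T$. Lemma 3.2 gives $S(A)\ne\emptyset$.

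By Theorem A(3), (weak) Serre fibrations are the same as (weak) $\mathcal E$-fibrations. This gives the last assertion. ∎

## 6. Optimality: proof of Theorem C

The "if" directions follow from Theorem A. For the converses put $Y=A\times I$.

**(1)** Let $(U_j)_{j\in J}$ be an open cover of $A$. Add an index $*$, and cover $Y$ by the sets $W_j=U_j\times I$ and $W_*=A\times[0,1)$.

Define a sheaf of sets $\mathcal X$ over $Y$ as follows. An element of $\mathcal X(T)$ is a map $y:T\to Y$ together with a locally finite family of continuous functions $\lambda_j:T\to[0,\infty)$, indexed by $J\sqcup\{*\}$, such that
$$\text{for each }z\in T\text{ there is }j\text{ with }y(z)\in W_j\text{ and }\lambda_j(z)>0.\tag{6.1}$$

For a finite set $P$ of indices, the subsheaf on which $\lambda_j=0$ for all $j\notin P$ is represented by an open subset $X_P$ of $Y\times[0,\infty)^P$. The morphism $\coprod X_P\to\mathcal X$ is an epimorphism, and $X_P\times_{\mathcal X}X_{P'}=X_{P\cap P'}$. So $\mathcal X$ is a topological stack.

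Over $W_j$, the projection $\mathcal X\to Y$ is a Hurewicz fibration. Indeed, given a homotopy $y_t$ in $W_j$ and a lift of $y_0$, replace $\lambda_j$ by $\lambda_j+t$ at time $t$ and keep the other functions fixed. Condition (6.1) holds at $t=0$ by assumption, and for $t>0$ it holds with the index $j$. Thus $\mathcal X\to Y$ is locally a Hurewicz fibration.

The inclusion $A\times0\subset Y$ lifts, by taking $\lambda_*=1$ and all other functions zero. If the WCHP holds for $A$, then $\mathrm{id}_Y$ has a lift $(\lambda_j)$. Since $W_*$ misses $A\times1$, the sets
$$\{a\in U_j:\lambda_j(a,1)>0\},\qquad j\in J,$$
cover $A$ by (6.1). They form a locally finite open refinement of $(U_j)$. Hence $A$ is paracompact.

**(2)** The morphisms constructed in (1) are Serre fibrations by Theorem A. So $A$ is paracompact.

Let $X$ be the disjoint union of $A\times0$ and one cube $I^n$ for each continuous map $I^n\to Y$, $n\geq 0$. Let $\mathcal X\subset Y$ be the subsheaf of maps that locally factor through the evident map $X\to Y$. It is the quotient of the groupoid $X\times_YX\rightrightarrows X$, so it is a topological stack.

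By Lemma 2.4, $\mathcal X(T)=Y(T)$ for every finite CW complex $T$. Hence $\mathcal X\to Y$ is a Serre fibration.

The inclusion $A\times0\subset Y$ belongs to $\mathcal X$. The WCHP for $A$ therefore implies $\mathrm{id}_Y\in\mathcal X(Y)$. Near a point $(a,1)$ the identity cannot factor through $A\times0$, so it factors through a cube. Restrict this factorization to $A\times1$ and compose with the projection to $A$. By Lemma 2.4, $a$ has an open ENR neighbourhood. Hence $A\in\mathcal E$. ∎

In particular, for every CW complex that is not locally finite, some Serre fibration of topological stacks fails the WCHP for it. This cannot happen for Serre fibrations of spaces.

## 7. Trivial fibrations: proof of Theorem D

Let $g:B\to\mathcal Y$ and $f\in L(g|_A)$ be given. Let $F$ be the sheaf $O\mapsto L(g|_O)$ on $B$.

*Step 1: a lift near $A$.* A closed cofibration is an NDR pair [Ma, Chapter 6, §4]. So there are maps $\psi:B\to I$ and $r:B\times I\to B$ with $\psi^{-1}(0)=A$, $r_0=\mathrm{id}$, $r_t|_A=\mathrm{id}$ and $r_1(V_0)\subset A$, where $V_0=\{\psi<1\}$. Define $k:V_0\times I\to B$ by
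$$k(b,t)=r\bigl(b,\,1-\min(1,t/\psi(b))\bigr)\quad(b\notin A),\qquad k(b,t)=b\quad(b\in A).$$
This is continuous along $A\times I$, because $r$ fixes $A$ and $I$ is compact.

The hypothesis, applied to the inclusions $T\times0\subset T\times I$, shows that $p$ is locally a (weak) Hurewicz fibration in case (1) and locally a (weak) Serre fibration in case (2). By Theorem A, the problem $(g\circ k,\ f\circ r_1)$ on the cozero set $V_0$ has a solution $G$.

In the strict case put $s_0(b)=G(b,\psi(b))$. Then $s_0\in F(V_0)$ and $s_0|_A\cong f$.

In the weak case put $s_0(b)=G(b,1)$. Then $s_0\in F(V_0)$, and $G|_{A\times I}$ is a vertical homotopy from $f$ to $s_0|_A$.

In both cases it remains to find a lift of $g$ whose restriction to $A$ is isomorphic to $s_0|_A$.

*Step 2: $F$ is locally soft.* Cover $B$ by open sets $W$ such that the base change of $p$ along $g|_W$ has the lifting property in the hypothesis.

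In case (1) put $U=W$, and obtain $s'\in F(U)$ from the cofibration $\emptyset\subset U$. In case (2), use Lemma 2.4 to cover $W$ by open sets $U$ with factorizations $U\xrightarrow{\iota}D\xrightarrow{e}W$. Choose a lift of $ge$ over the cube $D$, and let $s'\in F(U)$ be its pullback.

Let $\varphi$ and $s$ be as in Definition 3.1 for $U\subset B$, and put $N=\{\varphi>\frac18\}$. We claim that $s'$ and $s$ are vertically homotopic over $N$.

In case (1), apply the hypothesis to $N\times\partial I\subset N\times I$. In case (2), choose a finite polyhedron $P\subset D$ with
$$\{\varphi e\ge\tfrac18\}\subset P\subset\{\varphi e>0\}.$$
Apply the hypothesis to $P\times\partial I\subset P\times I$, with the chosen lift of $ge$ and $e^*s$ at the two ends. Then pull back along $\iota:N\to P$. In the weak cases, the ends of the resulting homotopy are only vertically homotopic to the prescribed ones, so we concatenate three vertical homotopies. This proves the claim.

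Apply Lemma 2.2 on $U$ to $x=s'$ and this vertical homotopy. Take $u=0$ where $\varphi\le\frac14$ and $u=1$ where $\varphi\ge\frac12$. The result is a section of $F$ over $U$ that is isomorphic to $s$ over $\{\varphi>\frac12\}$. So $F$ is soft on $U$.

*Step 3: patching.* By Lemma 2.3(2), there is a covering system $(C_n,V_n)_{n\ge1}$ on $B$ with $F$ soft on each $V_n$. Replace each pair by $(C_n\cap\{\psi\ge\frac12\},\,V_n\setminus A)$, and add the pair $(\{\psi\le\frac12\},V_0)$. This is again a covering system.

Let $S(O)$ be the groupoid of sections $s\in F(O)$ equipped with an isomorphism $s|_{O\cap A}\cong s_0|_{O\cap A}$. This is a sheaf on $B$ which agrees with $F$ on $B\setminus A$.

Put $S_n=S|_{V_n}$ for $n\ge1$. Let $S_0$ be the terminal sheaf on $V_0$, mapped to $S$ by $s_0$. Then $S_\sigma$ is terminal if $0\in\sigma$, and equals $F|_{V_\sigma}$ otherwise. In both cases it is soft. Lemma 3.2 gives a point of $S(B)$, which is the required lift. ∎

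## 8. Applications

**Corollary 8.1 (bundles).** *A morphism which is locally a projection, with arbitrary stacks as fibres, has the CHP for all paracompact spaces. If its base is a paracompact space, it is a Hurewicz fibration. In particular, for any topological group $G$, every morphism of stacks $\mathcal X\to[*/G]$ has the CHP for all paracompact spaces.*

*Proof.* Projections are Hurewicz fibrations, so Theorem A applies. For the last assertion, base change along the epimorphism $*\to[*/G]$. ∎

**Corollary 8.2 (groupoids).** *Let $[R\rightrightarrows X]\to[R'\rightrightarrows X']$ be a morphism of topological groupoids. Suppose that $X\to X'$ and both source maps are (weak) Serre fibrations. Then the induced morphism of quotient stacks is a (weak) Serre fibration.*

*Proof.* In Theorem B take $\mathcal Y'=X'$ and $\mathcal U=X\times_{X'}R'$. Then $\mathcal U_n=X_n\times_{X'}R'$, where $X_n$ is the space of strings of $n$ composable arrows in $R$. Its map to $\mathcal Y'$ is the composite
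$$X_n\times_{X'}R'\to X\times_{X'}R'\to R'\to X'.$$
The first map is a composite of base changes of the source or target map of $R$. The second is a base change of $X\to X'$. The third is the target map of $R'$. Inversion identifies target maps with source maps, and (weak) Serre fibrations are closed under composition [N1, Lemma 3.8]. So Theorem B applies. ∎

**Corollary 8.3 (gerbes).** *Let $\mathcal X$ be a gerbe over a space $Y$. Suppose that $Y$ is covered by open sets $U$, each carrying an object of $\mathcal X$ whose automorphism sheaf is represented by a (weak) Serre fibration $G_U\to U$. Then $\mathcal X\to Y$ is a (weak) Serre fibration.*

*Proof.* Such an object is an epimorphism $U\to\mathcal X|_U$. Its iterated fibre products are the fibre powers of $G_U$ over $U$. Apply Theorem B over each $U$, and then Theorem A(3). ∎

Noohi [N1, §4.4] showed that a gerbe for a locally trivial bundle of groups is a weak Serre fibration. Corollary 8.3 shows that it is a Serre fibration, and that the bundle of groups need only be a Serre fibration.
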